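\documentclass[12pt]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Synchronizing sequences along $\lfloor n^c\rfloor$]{An elementary proof that synchronizing automatic sequences along $\lfloor n^c\rfloor$ are deterministic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deshouillers, Drmota, M\"ullner, Shubin and Spiegelhofer proved that $a(\lfloor n^c\rfloor)$ is deterministic whenever $a(n)$ is a synchronizing automatic sequence and $c>1$ is not an integer. We give a short self-contained proof that uses neither exponential sums nor equidistribution. Combined with a classical bound for $\|\alpha q^j\|$, it also shows that the subword complexity is at most $\exp(O(H^{1-\eta}))$ for some $\eta>0$. In addition, we derive their polynomial bound for periodic $a(n)$ from Dirichlet's approximation theorem.
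\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

For a sequence $a(n)$ over a finite alphabet $\A$, let $N_H(a)$ count the distinct blocks $(a(n),\ldots,a(n+H-1))$ with $n\ge0$. This function of $H$ is the \emph{subword complexity} of $a$, and $a$ is \emph{deterministic} if
\[
	\log N_H(a)=o(H)\qquad(H\to\infty).
\]
Much of the interest in this property comes from the conjecture of Sarnak~\cite{Sarnak} that no deterministic sequence correlates with the M\"obius function.

Let $k\ge2$. A \emph{$k$-automatic} sequence is obtained by feeding the base-$k$ digits of $n$, most significant first, to a finite automaton and letting $a(n)$ be a letter attached to the last state reached; see~\cite{AS}. It is \emph{synchronizing} if it is produced by an automaton in which some word $w$, called a synchronizing word, leads from all states to one and the same state.

Automatic sequences have complexity $O(H)$, but their subsequences along $\floor{n^c}$ can be far more complicated. For $1<c<7/5$ the logarithmic densities of the letters are preserved, by a theorem of Deshouillers, Drmota and Morgenbesser~\cite{DDM}. Nevertheless, M\"ullner and Spiegelhofer~\cite{MS} showed that the Thue--Morse sequence becomes normal for $1<c<3/2$. In the opposite direction, $\floor{n^c}\bmod m$ was shown in~\cite{DDMS} to be deterministic for $1<c<2$. Deshouillers, Drmota, M\"ullner, Shubin and Spiegelhofer~\cite[Theorem~1.2]{DDMSS} then proved the following theorem, which is our subject.

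\begin{theorem}\label{Th1}
For every synchronizing $k$-automatic sequence $a(n)$ and every real $c>1$, the sequence $a(\floor{n^c})$ is deterministic.
\end{theorem}

They state it for non-integer $c$ and remark that their proof can be adapted to integers; no distinction will be needed here. Their paper also deduces letter frequencies and a prime number theorem for $a(\floor{n^c})$ from known exponential sum estimates. Those results are independent of Theorem~\ref{Th1}, and we do not revisit them.

The proof of Theorem~\ref{Th1} in~\cite{DDMSS} has three parts. Periodic sequences are treated by studying perturbed hyperplane arrangements. This case and a quantitative form of Weyl's equidistribution theorem reduce the problem to the words $a(P(h))$, where $P$ ranges over the integer polynomials of bounded degree. These words are then counted by means of the Erd\H os--Tur\'an inequality, bounds for complete exponential sums, and the finiteness of the $k$-kernel. Later, Konieczny and M\"ullner used the same form of Weyl's theorem for bracket words along Hardy field sequences~\cite{KM1}. They also found the exponential growth rate of the number of words $a(P(h))$ for every automatic sequence~\cite{KM2}.

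We also pass through integer polynomials, but two observations remove all of these tools. First, one does not have to show that \emph{most} values of $P$ contain a synchronizing word. It is enough that $a(P(h))$ is constant on \emph{one} residue class, to a modulus $q$ that does not depend on $P$. The other $q-1$ classes carry words of the same kind, so the entropy $E$ of these words satisfies $E\le(1-1/q)E$ and must vanish. Second, one does not have to ask whether $(n+h)^c$ is equidistributed modulo $1$. In every case it can be brought close to an integer polynomial by passing to arithmetic progressions, one derivative at a time.

The proof consists of three explicit inequalities. Inserting a classical Diophantine estimate into one of them gives a rate.

\begin{theorem}\label{Th2}
In the situation of Theorem~\ref{Th1} there is $\eta=\eta(a,c)>0$ such that the subword complexity of $a(\floor{n^c})$ is at most $\exp(O(H^{1-\eta}))$.
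\end{theorem}

A bound of this shape is proved for bracket words in~\cite{KM1}, and it is remarked in~\cite{KM2} that one could be obtained along polynomials. Although the periodic case is no longer needed, we also give a short proof of \cite[Theorem~1.3]{DDMSS}, making no effort to keep the exponent small.

\begin{theorem}\label{Th3}
If $a(n)$ is periodic and $c>1$, then the subword complexity of $a(\floor{n^c})$ is $O(H^C)$ for some $C=C(c)$.
\end{theorem}

Several ingredients are borrowed. From \cite[Section~5]{DDMSS} we take the reduction to integer polynomials, the idea of removing a common power of $k$ and looking for $w$ among the high digits of a block, and the use of the sign of a high derivative of $x^c$. A remark there points out that Hensel's lemma handles a single polynomial; Lemma~\ref{le_class} below is a uniform argument of that type. Lowering the degree along progressions follows Gowers's treatment of polynomial phases \cite[Corollary~5.6]{Gowers}; see also \cite[Lemma~2.2]{GT}.

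\subsection{Plan of the paper}
Section~\ref{sec_1} contains the whole proof of Theorem~\ref{Th1} and relies on no result from the literature. The two supplements, Theorems~\ref{Th2} and~\ref{Th3}, are proved in Sections~\ref{sec_2} and~\ref{sec_3}.

\subsection{Notation and standard results}
Throughout, $d=\floor{c}$, and $\cP_d$ is the set of polynomials in $\Z[X]$ of degree at most $d$. We write $[H]=\{0,1,\ldots,H-1\}$. The distance from $x$ to the nearest integer is $\norm{x}$; for a vector we take the maximum over the coordinates. Constants implied by $O$ and $\ll$ may depend on $a$ and $c$.

If $\cL$ is a set of finite words over $\A$ containing words of every positive length, then $N_H(\cL)$ is the number of its words of length $H$, and its \emph{entropy} is
\[
	E(\cL)=\limsup_{H\to\infty}\frac{\log N_H(\cL)}{H}\in[0,\log\abs{\A}].
\]
Finally, since $d\le c<d+1$, the function $F_n(x)=(n+x)^c$ satisfies
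\begin{equation}\label{eq_derivative}
	0\le F_n^{(d+1)}(x)\le (d+1)!\,n^{c-d-1}\qquad(n\ge1,\ x\ge0).
\end{equation}

\section{Proof of Theorem~\ref{Th1}}
\label{sec_1}

We define sets of words $\cL_0,\ldots,\cL_{d+1}$, in each case allowing all lengths $H\ge1$ and requiring all arguments of $a$ to be non-negative. The set $\cL_0$ consists of the words
\[
	\bigl(a(P(h))\bigr)_{h\in[H]},\qquad P\in\cP_d.
\]
For $1\le j\le d+1$, the set $\cL_j$ consists of the words
\[
	\bigl(a(P(h)+\floor{F(h)})\bigr)_{h\in[H]},\qquad P\in\cP_d,
\]
where $F$ is any real function, smooth near $[0,H-1]$, such that on this interval
\begin{equation}\label{eq_condition}
	F^{(d+1)}\text{ does not change sign}\qquad\text{and}\qquad \bigl|F^{(j)}\bigr|\le H^{-j}.
\end{equation}
The first condition allows $F^{(d+1)}$ to vanish.

\begin{proposition}\label{pr_main}
We have $E(\cL_j)=0$ for $0\le j\le d+1$.
\end{proposition}

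This implies Theorem~\ref{Th1}. Indeed, take $P=0$ and $F=F_n$. By~\eqref{eq_derivative}, the word $(a(\floor{(n+h)^c}))_{h\in[H]}$ belongs to $\cL_{d+1}$ as soon as $n^{d+1-c}\ge(d+1)!\,H^{d+1}$. Each smaller $n$ contributes at most one more word, so the subword complexity of $a(\floor{n^c})$ is at most
\begin{equation}\label{eq_total}
	N_H(\cL_{d+1})+O\bigl(H^{(d+1)/(d+1-c)}\bigr).
\end{equation}
We prove the proposition by induction on $j$.

\subsection{Integer polynomials}

\begin{lemma}\label{le_class}
There is an integer $q\ge4$, depending only on $a$ and $d$, with the following property. For every $P\in\cP_d$ there is an integer $r$ such that $a(P(h))$ is the same letter for all $h\equiv r\pmod q$ with $P(h)\ge0$.
\end{lemma}

\begin{proof}
Let $w$ be a synchronizing word. Since $1w$ is one too, we may assume that $w$ starts with a non-zero digit. Let $\ell$ be its length, and put
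\[
	D=(d!)^2,\qquad q=Dk^{2\lambda},
\]
where the integer $\lambda$ satisfies $2^\lambda\ge Dk^\ell$. In particular $\lambda\ge\ell\ge1$.

We may assume that $P$ is not constant. Let $k^\mu$ be the largest power of $k$ that divides $P'(h)$ for all $h\in\Z$. After a translation of the variable we have $P'(0)=k^\mu b$ with $k\nmid b$. Write $P=z_0+z_1X+\cdots+z_dX^d$. Newton's formula
\[
	P'(X)=\sum_{0\le i<d}(\Delta^iP')(0)\binom Xi,
\]
where $\Delta$ is the forward difference, shows that $k^\mu$ divides the coefficients $d!\,i z_i$ of $d!\,P'$. Hence $k^\mu\mid Dz_i$ for $1\le i\le d$. Setting $\nu=\mu+2\lambda$, we obtain
\begin{equation}\label{eq_linear}
	P(Dk^\lambda t)\equiv z_0+k^{\mu+\lambda}Db\,t \pmod{k^{\nu}}\qquad(t\in\Z).
\end{equation}

As $k\nmid b$, some prime power $p^e$ divides $k$ but not $b$, and therefore
\[
	\frac{k^\lambda}{\gcd(b,k^\lambda)}\ge p^{e\lambda-e+1}\ge2^\lambda\ge Dk^\ell.
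\]
The right-hand side of~\eqref{eq_linear} runs through all residues modulo $k^\nu$ that are congruent to $z_0$ modulo
\[
	k^{\mu+\lambda}\gcd(Db,k^\lambda)\le k^{\mu+\lambda}D\gcd(b,k^\lambda)\le k^{\nu-\ell}.
\]
On the other hand, the $\nu$-digit numbers that start with $w$ are $k^{\nu-\ell}$ consecutive integers. So one of them, say $u$, is attained at some $t=t_0$. By~\eqref{eq_linear} it is then attained at all $t\equiv t_0\pmod{k^\lambda}$. In other words,
\[
	P(h)\equiv u\pmod{k^\nu}\qquad\text{whenever}\quad h\equiv Dk^\lambda t_0\pmod q.
\]
If moreover $P(h)\ge0$, then the expansion of $P(h)$ ends with that of $u$. Since the latter starts with $w$, we have $a(P(h))=a(u)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr_main} for $j=0$]
Let $q$ be as in Lemma~\ref{le_class}, and take a word of length $H\ge q$ in $\cL_0$. Sort its first $q\floor{H/q}$ positions into residue classes modulo $q$; fewer than $q$ positions remain. One class carries a constant word. Every other class $r$ carries a word of $\cL_0$, because $P(r+qX)\in\cP_d$. Choosing the constant class, its letter, the remaining letters and the other $q-1$ words, we find
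\begin{equation}\label{eq_A}
	N_H(\cL_0)\le q\abs{\A}^{q}\,N_{\floor{H/q}}(\cL_0)^{q-1}.
\end{equation}
It follows that $E(\cL_0)\le\frac{q-1}{q}E(\cL_0)$, that is, $E(\cL_0)=0$.
\end{proof}

\subsection{Removing the integer part}

\begin{lemma}\label{le_changes}
Let $F$ be smooth, and suppose that $F^{(d+1)}$ does not change sign on $[0,H-1]$. If the sequence $(\floor{F(h)})_{h\in[H]}$ takes at most two values, then it changes its value at most $d+1$ times.
\end{lemma}

\begin{proof}
The changes go alternately up and down. If there were $d+2$ of them, the mean value theorem would give $d+2$ points, in increasing order, at which $F'$ is alternately positive and negative. It would then give $d+1$ such points for $F''$, and so on, and finally two such points for $F^{(d+1)}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr_main} for $j=1$]
If $\abs{F'}\le1/H$ on $[0,H-1]$, then $\floor{F(h)}$ takes at most two values there. By Lemma~\ref{le_changes}, a word of $\cL_1$ is therefore a concatenation of at most $d+2$ words of $\cL_0$. Thus
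\begin{equation}\label{eq_B}
	N_H(\cL_1)\le\Bigl(1+\sum_{1\le i\le H}N_i(\cL_0)\Bigr)^{d+2},
\end{equation}
and the right-hand side is $\exp(o(H))$.
\end{proof}

\subsection{Lowering the order of the derivative}

The next lemma is due to Hardy and Littlewood~\cite{HL}. For completeness we prove it by the finite sums argument familiar from topological dynamics (compare~\cite{Furstenberg}; see~\cite{CLR} for a quantitative combinatorial treatment).

\begin{lemma}\label{le_recurrence}
For $j\ge1$ and $\varepsilon>0$ there is an integer $Q$ such that every $\alpha\in\R$ satisfies $\norm{q^j\alpha}<\varepsilon$ for some integer $1\le q\le Q$.
\end{lemma}

\begin{proof}
We first show that for every finite tuple $p$ of real polynomials with $p(0)=0$ and every $\varepsilon>0$ there is an integer $q\ge1$ with $\norm{p(q)}<\varepsilon$. We use induction on the largest degree in $p$, the case $p=0$ being trivial. For fixed $s$, the tuple $p(s+X)-p(s)-p(X)$ vanishes at $0$ and has smaller degree. So we can successively choose positive integers $x_1,x_2,\ldots$ such that
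\[
	\norm{p(s+x_i)-p(s)-p(x_i)}<2^{-i-1}\varepsilon\qquad(s=0,1,\ldots,x_1+\cdots+x_{i-1}).
\]
The pigeonhole principle, applied to the partial sums of $\sum_i p(x_i)$ modulo $1$, gives $u\le v$ with $\norm{p(x_u)+\cdots+p(x_v)}<\varepsilon/2$. Put $q=x_u+\cdots+x_v$. Taking $s=x_u+\cdots+x_{i-1}$ above and summing over $u\le i\le v$, we get
\[
	\norm{p(q)-p(x_u)-\cdots-p(x_v)}<\varepsilon/2,
\]
and hence $\norm{p(q)}<\varepsilon$.

In particular, the open sets $\{\alpha\in\R/\Z:\norm{q^j\alpha}<\varepsilon\}$ with $q\ge1$ cover $\R/\Z$. By compactness, finitely many of them do.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr_main}, from $j$ to $j+1$]
Let $1\le j\le d$ and assume $E(\cL_j)=0$. Fix an integer $L\ge2$, take $Q$ from Lemma~\ref{le_recurrence} with $\varepsilon=1/(2\,j!\,L^j)$, and let $H\ge2QL$.

Consider a word of length $H$ in $\cL_{j+1}$, given by $P$ and $F$. Put $\alpha=F^{(j)}(0)/j!$, and choose integers $1\le q\le Q$ and $z$ with $\abs{q^j\alpha-z}<\varepsilon$. For any progression $\{r+qt:t\in[L]\}$ contained in $[H]$, set
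\[
	\widetilde P(t)=P(r+qt)+zt^j,\qquad \widetilde F(t)=F(r+qt)-zt^j.
\]
Since $j\le d$, we have $\widetilde P\in\cP_d$, and $\widetilde F^{(d+1)}$ does not change sign on $[0,L-1]$. Since $|F^{(j+1)}|\le H^{-j-1}$, we also have on this interval
\begin{align*}
	\bigl|\widetilde F^{(j)}(t)\bigr|
	&\le q^j\bigl|F^{(j)}(r+qt)-F^{(j)}(0)\bigr|+j!\abs{q^j\alpha-z}\\
	&\le \Bigl(\frac qH\Bigr)^j+\frac1{2L^j}\le L^{-j}.
\end{align*}
Finally, $\widetilde P(t)+\lfloor\widetilde F(t)\rfloor=P(r+qt)+\floor{F(r+qt)}$ for $t\in[L]$. So the letters along the progression form a word of $\cL_j$.

Now cut $[H]$ into intervals of length $qL$, leaving fewer than $QL$ positions over. Each interval is the disjoint union of $q$ such progressions, and there are at most $H/L$ progressions in all. Choosing $q$, the leftover letters and the words along the progressions, we find
\begin{equation}\label{eq_C}
	N_H(\cL_{j+1})\le Q\abs{\A}^{QL}N_L(\cL_j)^{H/L}\qquad(H\ge2QL).
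\end{equation}
Letting $H\to\infty$ gives $E(\cL_{j+1})\le L^{-1}\log N_L(\cL_j)$, and letting $L\to\infty$ gives $E(\cL_{j+1})=0$.
\end{proof}

Proposition~\ref{pr_main}, and with it Theorem~\ref{Th1}, is now proved.

\begin{remark}
The function $x^c$ entered only through~\eqref{eq_derivative}. The same proof applies to $a(\floor{f(n)})$ for any $f\ge0$ such that, for some $d\ge1$ and $\delta>0$ and all large $x$, the derivative $f^{(d+1)}(x)$ exists, does not change sign and is $O(x^{-\delta})$. This includes the non-negative Hardy field functions of polynomial growth (see \cite[Section~2.1]{KM1}), and so covers the generalization mentioned in~\cite{DDMSS}.
\end{remark}

\section{Proof of Theorem~\ref{Th2}}
\label{sec_2}

We replace Lemma~\ref{le_recurrence} by its classical quantitative form: for every $j\ge1$ there is $\sigma>0$ such that
\begin{equation}\label{eq_Vinogradov}
	\min_{1\le q\le Q}\norm{q^j\alpha}\ll_j Q^{-\sigma}
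\end{equation}
uniformly in $\alpha\in\R$ and $Q\ge1$. This is due to Dirichlet for $j=1$ and to Vinogradov for $j\ge2$; see~\cite{Schmidt}, and \cite[Section~1]{Baker} for admissible values of $\sigma$. It follows that~\eqref{eq_C} holds with $Q=L^B$, for a positive integer $B$ depending only on $d$.

By~\eqref{eq_total} it suffices to show that for each $0\le j\le d+1$ there is $\eta_j\in(0,1)$ with
\[
	\log N_H(\cL_j)\ll H^{1-\eta_j}.
\]
Let $q$ be as in Lemma~\ref{le_class}. Iterating~\eqref{eq_A} a total of $\floor{\log_qH}$ times gives
\[
	\log N_H(\cL_0)\ll(q-1)^{\log_qH}=H^{1-\eta_0},\qquad \eta_0=1-\log_q(q-1).
\]
By~\eqref{eq_B} we may take $\eta_1=\eta_0$. For $1\le j\le d$ and large $H$, apply~\eqref{eq_C} with $L=\lfloor H^{1/(2B+2)}\rfloor$. Then $QL\le H^{1/2}$, and
\[
	\log N_H(\cL_{j+1})\ll H^{1/2}+HL^{-\eta_j}\ll H^{1-\eta_j/(2B+2)}.
\]
So we may take $\eta_{j+1}=\eta_j/(2B+2)$, and Theorem~\ref{Th2} follows. \qed

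\section{Proof of Theorem~\ref{Th3}}
\label{sec_3}

Let $m$ be a period of $a$. We have to count the words $(\floor{F_n(h)}\bmod m)_{h\in[H]}$. Put
\[
	K_i=2(d+1)H^i\quad(0\le i\le d),\qquad Q=K_0K_1\cdots K_d\ll H^{d(d+1)/2}.
\]
Discarding polynomially many $n$, we may assume that $n^{d+1-c}\ge2QH^{d+1}$. By Taylor's formula and~\eqref{eq_derivative}, there are real $\alpha_0,\ldots,\alpha_d$ such that
\[
	\Bigl|F_n(h)-\sum_{i=0}^d\alpha_ih^i\Bigr|\le n^{c-d-1}H^{d+1}\le\frac1{2Q}\qquad(h\in[H]).
\]
Dirichlet's pigeonhole argument, with $Q$ boxes of sides $1/K_0,\ldots,1/K_d$, gives integers $1\le q\le Q$ and $z_0,\ldots,z_d$ with $\abs{q\alpha_i-z_i}<1/K_i$ for all $i$. Set
\[
	Z(x)=\sum_{i=0}^dz_ix^i,\qquad G=qF_n-Z.
\]
Then $\abs{G(h)}<1$ for $h\in[H]$, and $G^{(d+1)}\ge0$. Hence $\floor{G(h)}\in\{-1,0\}$, and Lemma~\ref{le_changes} leaves at most $2H^{d+1}$ possibilities for the sequence $(\floor{G(h)})_{h\in[H]}$. Since
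\[
	\floor{F_n(h)}=\floor{\frac{\floor{qF_n(h)}}{q}}=\floor{\frac{Z(h)+\floor{G(h)}}{q}},
\]
our word is determined by this sequence, by $q$, and by $z_0,\ldots,z_d$ modulo $mq$. So there are at most $2H^{d+1}Q(mQ)^{d+1}$ such words, which proves Theorem~\ref{Th3}. \qed

\end{document}
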